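# The exact range of Koszul duality for unbounded derived categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouhada, Huang and Liu proved Koszul duality for algebras on gradable quivers and complexes supported in certain cones. For a Koszul algebra on any locally finite quiver, we determine the largest subcategories of the ordinary unbounded derived categories on which the duality holds. They consist of the derived complete objects on one side and the derived torsion objects on the other. We classify the support regions on which duality always holds. We also characterize the algebras for which it covers all complexes of locally nilpotent modules, and show that this can fail.

## 1. Known and new results

### 1.1. Setting

Let $k$ be a field and $Q$ a locally finite quiver. Paths are composed from right to left. Put $S=\bigoplus_x ke_x$, $V=kQ_1$ and $\otimes=\otimes_S$. Modules are left modules with $M=\bigoplus_x e_xM$. Products and inverse limits are formed separately at each vertex and in each cohomological degree.

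Throughout, $A=kQ/(R)=\bigoplus_n A_n$, with $R\subseteq V\otimes V$, is **Koszul**: each vertex simple has a linear projective resolution. Its quadratic dual $A^!$ has an arrow $\alpha^*:y\to x$ for each $\alpha:x\to y$.

Let $B=\bigoplus_m B_m$ be $A^!$ regarded as a dg algebra, with arrows in degree one and zero differential. A dg $B$-module is thus a complex of $S$-modules with degree-one operators $\alpha^*$ that satisfy the relations of $A^!$ and anticommute with $d$. We write $D(A)=D(\operatorname{Mod}A)$ and $D(B)$ for the ordinary unbounded derived categories.

The quiver is **gradable** if there is a weight $|\cdot|:Q_0\to\mathbb Z$ that increases by one along every arrow. In that case
$$D(B)=D(\operatorname{Mod}A^!).\tag{1}$$
Indeed, given a complex $N$ of $A^!$-modules, place $e_xN^b$ in degree $b-|x|$ and multiply the action of the arrows on $N^b$ by $(-1)^b$. This identifies complexes with dg modules.

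Graded modules are also covered by the gradable case. For any $Q$, graded $A$-modules are modules over the Koszul algebra $\widetilde A$ on the covering quiver, whose arrows are $(\alpha,j):(x,j)\to(y,j+1)$ for $j\in\mathbb Z$.

For gradable $Q$, and $X$ in $D(A)$ or $D(B)$, put
$$\operatorname{supp}X=\{(a,a+|x|):e_xH^a(X)\ne0\}\subseteq\mathbb Z^2 .$$
A **region** is a subset $\Omega\subseteq\mathbb Z^2$ stable under $(a,b)\mapsto(a-1,b)$ and $(a,b)\mapsto(a,b+1)$. These are the two directions in which the Koszul functors spread supports. Let $D_\Omega$ be the triangulated subcategory of objects supported in some translate of $\Omega$.

### 1.2. The best previous results

**Cones.** The main theorem of the source [BHL, Theorem 5.7] is Koszul duality on
$$\Omega_{p,q}=\{(a,b):pa\le(p-1)b,\ \ qa\le(q+1)b\},\qquad p\ge1,\ q\ge0.$$
There the support condition is imposed on terms rather than cohomology; we treat both versions. The case $\Omega_{1,0}$ is due to Beilinson–Ginzburg–Soergel [BGS] and Mazorchuk–Ovsienko–Stroppel [MOS]. The later paper [BHLL] obtains the two-parameter family for graded modules over any locally finite quiver.

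**A half-plane.** Positselski's homogeneous duality [P1, Appendix A] only requires the weights to be bounded on one side. This corresponds to the half-plane $b\ge a$, which contains every $\Omega_{p,q}$.

**Other localizations.** Lefèvre-Hasegawa and Keller [L], Fløystad [F], Positselski [P1] and Holstein–Lazarev [HL] prove dualities with no support condition. They use coderived categories or similar localizations, in which acyclic complexes need not vanish.

**Ordinary derived categories under extra hypotheses.** When the simple modules on one side are perfect, Morita theory applies [K, §10], [DG]. Torsion–completion equivalences are known under weak proregularity or finite cohomological dimension hypotheses [PSY], [VY]. Under a finiteness condition on Ext, the bounded-below derived category of comodules over a conilpotent coalgebra embeds in the derived category of modules [P2]. I also recall recent preprints of Bouhada on bounded derived categories of finite-dimensional Koszul algebras.

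This account, and hence the claim of novelty below, rests on my memory of the literature.

### 1.3. New results

For $M\in D(A)$ with K-projective resolution $P$, its **derived completion** is
$$M^\wedge=\varprojlim_n P/A_{\ge n}P .$$
For a dg $B$-module $N$, put $\Gamma N=\{u:B_{\ge m}u=0\text{ for some }m\}$. Call $N$ **locally nilpotent** if $\Gamma N=N$. Put $R\Gamma N=\Gamma I$, where $I$ is a K-injective resolution of $N$. Define thick subcategories
$$\mathcal C=\{M: M\xrightarrow{\sim}M^\wedge\}\subseteq D(A),\qquad
\mathcal T=\{N:R\Gamma N\xrightarrow{\sim}N\}\subseteq D(B).$$

Section 2 recalls the source's Koszul functors $F$ and $G$, and defines the product version $\widehat F$ of $F$.

**Theorem A (maximal duality).** *Let $Q$ be any locally finite quiver.*

1. *The functor $G:D(A)\to D(B)$ is left adjoint to $\widehat F$. The unit is $M\to M^\wedge$ and the counit is $R\Gamma N\to N$. The functors restrict to mutually quasi-inverse triangle equivalences*
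$$\mathcal C\simeq\mathcal T .$$
2. *Any full subcategories between which $G$ and $\widehat F$ restrict to equivalences lie in $\mathcal C$ and $\mathcal T$. If $Q$ is gradable, $\mathcal C$ is the largest full subcategory containing all $Ae_x[i]$ on which $G$ is fully faithful.*
3. *$\mathcal C=D(A)$ if and only if every $e_zA$ is finite-dimensional. Likewise, $\mathcal T=D(B)$ if and only if every $Be_z$ is finite-dimensional.*

The next theorem gives explicit conditions on cohomology. For $X$ on either side, $z\in Q_0$ and $i\in\mathbb Z$, put
$$\Sigma_{z,i}(X)=\{(m,n)\in\mathbb N^2: e_xH^{i+m}(X)\neq0\text{ for some path }x\to z\text{ of length }m+n\},$$
where $0\in\mathbb N$. Call $X$ **quadrant-finite** if all these sets are finite.

**Theorem B (sharp support conditions).**

1. *For any $Q$, the functors $G$ and $\widehat F$ restrict to equivalences between the quadrant-finite objects of $D(A)$ and those of $D(B)$.*
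2. *Let $\Omega$ be a region. Then $G:D_\Omega(\operatorname{Mod}A)\to D_\Omega(\operatorname{Mod}A^!)$ is an equivalence for every Koszul algebra on a gradable quiver **if and only if** $\Omega$ contains no horizontal line and no vertical line.*
3. *For any $Q$, if $H^s(N)=0$ for infinitely many $s>0$, then $N\in\mathcal T$. In particular $D^-(B)\simeq\mathcal C\cap D^-(A)$.*

Part (2) applies to $\{b\ge f(a)\}$ for every nondecreasing $f$ that is unbounded above, however slowly it grows. It therefore goes beyond all the cones and the half-plane of §1.2. For example, the region $2b\ge a$ allows $\bigoplus_{r\ge0}Ae_{x_r}[-2r]$ with $|x_r|=-r$. This object is supported in no translate of $b\ge a$.

Let $D(\operatorname{Nil}B)$ be the localization of the homotopy category of locally nilpotent dg modules at the quasi-isomorphisms. Call an object of $D(B)$ **perfect** if it lies in the thick subcategory generated by the $Be_x$.

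**Theorem C (when duality covers all locally nilpotent modules).** *The following are equivalent.*

- (a) *Every locally nilpotent dg $B$-module lies in $\mathcal T$.*
- (b) *$GM\in\mathcal T$ for every $M\in D(A)$.*
- (c) *$M^\wedge\in\mathcal C$ for every $M\in D(A)$.*
- (d) *$\mathcal T$ is closed under direct sums.*
- (e) *The functor $D(\operatorname{Nil}B)\to D(B)$ is fully faithful.*
- (f) *For all $z$ and $m$, there is $s\ge m$ such that the inclusion $B_{\ge s}e_z\to B_{\ge m}e_z$ factors in $D(B)$ through a perfect object.*

*These conditions hold if $R$ is spanned by paths. In that case $\mathcal T$ consists exactly of the objects with locally nilpotent cohomology. They fail for a Koszul algebra with two vertices and three arrows, and for its gradable covering.*

Locally nilpotent modules are the comodules used in coderived Koszul duality. The failure of (e) shows that inverting quasi-isomorphisms in that duality does not, in general, give a full subcategory of $D(B)$.

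The new claims are A(1)–(2) in this generality, the support results B(1)–(2), and Theorem C. The "if" statements in A(3) also follow from Keller's Morita theory.

The interplay of sum and product totalizations comes from [F] and [P1]. The complete/torsion viewpoint comes from [DG] and [PSY], and Heuts [H] has an analogous maximality theorem for algebras over operads. Condition (f) is modelled on weak proregularity. The proofs use only basic facts on Koszul algebras and standard facts on dg resolutions [K].

## 2. Four functors and two resolutions

Put $C_0=S$, $C_1=V$ and $C_m=\bigcap_i V^{\otimes i}\otimes R\otimes V^{\otimes(m-2-i)}$ for $m\geq 2$. Place $C_m$ in cohomological degree $-m$. The spaces $e_zA_n$, $e_zC_m$ and $B_me_z$ are finite-dimensional.

Let $\ell_\alpha$ delete a leftmost arrow $\alpha$ from a path, and kill paths not of that form. Define $r_\alpha$ in the same way on the right. Both map $C_m$ to $C_{m-1}$, and $\ell_\alpha r_\beta=r_\beta\ell_\alpha$.

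For a path $\pi=\alpha_m\cdots\alpha_1$, put $\pi^*=\alpha_1^*\cdots\alpha_m^*$. By the definition of $A^!$, pairing $\pi^*$ with $c$ by taking the coefficient of $\pi$ in $c$ identifies $B_me_z$ with the dual of $e_zC_m$. Hence the $\ell_\alpha$ satisfy the relations of $B$, and
$$\sum_{\substack{\pi\text{ ending at }z\\ \text{of length }m}}\pi\otimes\pi^*\ \in\ e_zC_m\otimes B_me_z .\tag{2}$$

Consider the finite complexes
$$K_t=\bigoplus_{n+m=t}A_n\otimes C_m,\qquad a\otimes c\mapsto\sum_\alpha a\alpha\otimes\ell_\alpha c,$$
$$K'_t=\bigoplus_{m+n=t}C_m\otimes A_n,\qquad c\otimes a\mapsto(-1)^m\sum_\alpha r_\alpha c\otimes\alpha a .$$
A quadratic algebra is Koszul exactly when $K_t$ is acyclic for all $t>0$ [BHL, Theorem 4.3]. In that case $\operatorname{Tor}^A_m(S,S)=C_m$ is concentrated in path length $m$. So the minimal graded resolutions of the right vertex simples are also linear, with finitely generated terms. Applying the same theorem to $A^{\rm op}$ shows that $K'_t$ is acyclic for $t>0$.

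For a dg $B$-module $N$, define complexes of $A$-modules
$$FN=\bigoplus_nA_n\otimes N\ \overset{\kappa}{\hookrightarrow}\ \widehat FN=\prod_nA_n\otimes N,$$
$$d(a\otimes u)=a\otimes du+\sum_\alpha a\alpha\otimes\alpha^*u .$$
For a complex $M$ of $A$-modules, define dg $B$-modules
$$GM=\bigoplus_mC_m\otimes M\ \overset{\lambda}{\hookrightarrow}\ \widehat GM=\prod_mC_m\otimes M,$$
$$\alpha^*(c\otimes v)=\ell_\alpha c\otimes v,\qquad
d(c\otimes v)=(-1)^m\Big(c\otimes dv+\sum_\alpha r_\alpha c\otimes\alpha v\Big).$$
The first differential squares to zero by (2) with $m=2$. The second does so because $C_m\subseteq V^{\otimes(m-2)}\otimes R$. With the usual sign rule, all four constructions are dg functors.

The elements of $\widehat GM$ killed by $B_{\ge s}$ form exactly $\bigoplus_{m<s}C_m\otimes M$. In particular,
$$\Gamma\widehat GM=GM.\tag{3}$$

Under (1), $F$ is the source's functor $F^C$. The functor $G$ is isomorphic to the source's $G^C$, by the sign $(-1)^{m(a+|x|)+|x|(|x|+1)/2}$ on $C_m\otimes e_xM^a$.

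The following lemma is a standard form of acyclic assembly.

**Lemma 1.** *Let $X$ be a complex with differential $d_0+d_1$, of one of the following forms:*

- *$X=\bigoplus_{t\ge0}X_t$, where $d_0$ preserves $t$ and $d_1$ lowers it by one;*
- *$X=\prod_{t\ge0}X_t$, where, componentwise, $d_0$ preserves $t$ and $d_1$ raises it by one.*

*If $H^i(X_t,d_0)=0$ for all $t$, then $H^i(X)=0$.*

*Proof.* In the sum case, the top component of a degree-$i$ cocycle is a $d_0$-cocycle, so it equals some $d_0\zeta$. Subtracting $d\zeta$ lowers the top index, and the process terminates. In the product case, remove the lowest component in the same way and repeat. The successive corrections lie in distinct factors, so together they define a primitive. ∎

Applying the lemma to $e_zGM$ and $e_z\widehat FN$ gives
$$\begin{aligned}
e_zH^i(GM)\ne0&\ \Longrightarrow\ e_zC_m\otimes H^{i+m}(M)\ne0\text{ for some }m,\\
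e_zH^i(\widehat FN)\ne0&\ \Longrightarrow\ e_zA_n\otimes H^i(N)\ne0\text{ for some }n.
\end{aligned}\tag{4}$$
Thus $G$ and $\widehat F$ preserve acyclicity, and they induce triangle functors on the whole derived categories. We use $F$ and $\widehat G$ only at the level of complexes.

Define $\mu_M:FGM\to M$ by $a\otimes c\otimes v\mapsto acv$ for $c\in C_0$, and by zero for $c\in C_m$ with $m>0$. It is $A$-linear. It is a chain map because
$$d(a\otimes\alpha\otimes v)=-a\otimes\alpha\otimes dv-a\otimes1\otimes\alpha v+a\alpha\otimes1\otimes v .$$
Here and below, $1$ denotes the appropriate vertex idempotent.

Using (2), define
$$\delta_N:N\to\widehat G\widehat FN,\qquad u\mapsto\sum_\pi\pi\otimes1\otimes\pi^*u .$$
It is $B$-linear because $(\alpha\pi)^*=\pi^*\alpha^*$. The component of $d\delta(u)$ in $C_m\otimes A_0\otimes N$ is $\sum\pi\otimes1\otimes\pi^*du$. Its component in $C_m\otimes A_1\otimes N$ is
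$$(-1)^m\sum\pi\otimes\alpha\otimes\alpha^*\pi^*u+(-1)^{m+1}\sum\pi\otimes\alpha\otimes(\pi\alpha)^*u=0 .$$
There are no other components, so $\delta$ is a chain map.

**Lemma 2.** *For all $M$ and $N$, the map $\mu_M$ is a K-projective resolution and $\delta_N$ is a K-injective resolution. The underlying graded $B$-module of $\widehat G\widehat FN$ is injective.*

*Proof.* Write $FGM=\bigoplus_tK_t\otimes M$. Its differential is the tensor product differential plus a term lowering $t$. The part $t=0$ is a subcomplex of $S$-modules that $\mu$ maps isomorphically to $M$. The quotient is acyclic by Lemma 1. Hence $\mu$ is a quasi-isomorphism.

Since each $e_zC_m$ is finite-dimensional, $\widehat G\widehat FN=\prod_tK'_t\otimes N$. Here the extra term of the differential raises $t$. By Lemma 1, projection to $t=0$ is a quasi-isomorphism of complexes of $S$-modules. It is left inverse to $\delta$, so $\delta$ is a quasi-isomorphism.

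The increasing filtration of $FGM$ by $m$ splits as a filtration of graded $A$-modules. Its subquotients $A\otimes(C_m\otimes M)$ are induced from complexes over the semisimple ring $S$. Thus $FGM$ is K-projective.

Now let $Z$ be a complex of $S$-modules, with the arrows of $A$ acting as zero. Projection to the factor $m=0$ gives an isomorphism of complexes
$$\operatorname{Hom}_B(X,\widehat GZ)\cong\operatorname{Hom}_S(X,Z).$$
In degree zero its inverse sends $\varphi$ to $u\mapsto\sum\pi\otimes\varphi(\pi^*u)$. So $\widehat GZ$ is K-injective and graded injective. The graded module underlying $\widehat GM$ does not depend on the action of the arrows on $M$, which proves the last assertion.

Finally, $\widehat G\widehat FN$ is the inverse limit of the modules $\widehat G(FN/A_{\ge n}FN)$. The transition maps are graded split surjections. Their kernels are the K-injective modules $\widehat G(A_n\otimes N)$. Hence the limit is K-injective. ∎

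## 3. Proof of Theorem A

**(1)** In the derived categories, define natural transformations
$$\eta_M=\kappa_{GM}\,\mu_M^{-1}:M\to\widehat FGM,\qquad
\varepsilon_N=\delta_N^{-1}\lambda_{\widehat FN}:G\widehat FN\to N .$$
We have $\widehat FGM=\varprojlim_n FGM/A_{\ge n}FGM$. By Lemma 2, $\eta_M$ is therefore the map $M\to M^\wedge$. By Lemma 2 and (3), $\varepsilon_N$ is the map $R\Gamma N\to N$. It remains to verify the two triangle identities.

First let $N=GM$. This module is locally nilpotent, so the sum defining $\delta_N(u)$ is finite. Thus
$$\delta_N=\lambda_{\widehat FN}\,G(\kappa_N)\,\delta^0$$
for a chain map $\delta^0:N\to GFN$. For $c=\sum c_\pi\pi\in C_m$ we have
$$G(\mu_M)\,\delta^0(c\otimes v)=\sum_\pi\pi\otimes c_\pi v=c\otimes v .$$
So $\delta^0=G(\mu_M)^{-1}$ in $D(B)$, and
$$\varepsilon_{GM}\,G(\eta_M)=\delta_N^{-1}\lambda_{\widehat FN}\,G(\kappa_N)\,\delta^0=1 .$$

Next let $M=\widehat FN$. Then $\mu_M$ extends to a map $\widehat\mu:\widehat F\widehat GM\to M$, defined as follows. On the factor $A_n\otimes\widehat GM$, project to $A_n\otimes C_0\otimes M$ and multiply. Then sum over $n$. The $n$-th term lies in $\prod_{n'\ge n}A_{n'}\otimes N$, so the sum is finite in each component. The computation for $\mu$, made componentwise, shows that $\widehat\mu$ is an $A$-linear chain map.

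Directly from the definitions,
$$\widehat\mu\,\widehat F(\delta_N)=1,\qquad \widehat\mu\,\widehat F(\lambda_M)\,\kappa_{GM}=\mu_M .$$
So $\widehat\mu=\widehat F(\delta_N)^{-1}$ in $D(A)$, and
$$\widehat F(\varepsilon_N)\,\eta_M=\widehat\mu\,\widehat F(\lambda_M)\,\kappa_{GM}\,\mu_M^{-1}=1 .$$

This proves the adjunction. Any adjunction restricts to an equivalence between the objects with invertible unit and those with invertible counit. Here these are $\mathcal C$ and $\mathcal T$.

**(2)** The adjunction restricts to any pair of full subcategories that the functors map into one another. If a restricted functor is an equivalence, the restricted unit and counit are invertible. This proves the first statement.

Under the adjunction, the map
$$\operatorname{Hom}(Ae_x[-i],M)\to\operatorname{Hom}(G(Ae_x)[-i],GM)$$
becomes $e_xH^i(\eta_M)$. So if $G$ is fully faithful on a subcategory containing $M$ and all shifts of all $Ae_x$, then $M\in\mathcal C$. If $Q$ is gradable, $e_zA_ne_x\neq0$ for at most one $n$. Hence $Ae_x\in\mathcal C$, and the second statement follows.

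**(3)** If all $e_zA$ are finite-dimensional, then $F=\widehat F$, so $\eta$ is invertible. Conversely, if the projective module $A$ lies in $\mathcal C$, then $\bigoplus_ne_zA_n=\prod_ne_zA_n$. So $e_zA$ is finite-dimensional.

If all $Be_z$ are finite-dimensional, then $G=\widehat G$, so $\varepsilon$ is invertible. Conversely, objects of $\mathcal T$ have locally nilpotent cohomology. So $Be_z\in\mathcal T$ forces $B_{\ge m}e_z=0$ for some $m$. ∎

**Corollary.** *Let $Q$ be gradable, and let $A$ and $A^!$ be locally bounded on opposite sides, as in [BHL, Theorem 5.8]. Then $D(\operatorname{Mod}A)\simeq D(\operatorname{Mod}A^!)$.*

*Proof.* Apply A(1) and A(3) to $A$ or to $A^!$. The algebra $A^!$ is Koszul with dual $A$, by [BHL, Proposition 4.5 and Theorem 4.8]. ∎

## 4. Proof of Theorem B

Fix a vertex $z$ and put $L_s=B_{\ge s}e_z$. For a dg module $N$, consider
$$W_s=\bigoplus_{m\ge s}e_zC_m\otimes\widehat FN\ \subseteq\
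\widehat W_s=\prod_{m\ge s}\prod_{n\ge0}e_zC_m\otimes A_n\otimes N .$$
These are the quotients of $e_zG\widehat FN$ and $e_z\widehat G\widehat FN$ by their common subcomplex $m<s$. For every $s$,
$$\widehat W_s/W_s=e_z\big(\widehat G\widehat FN/G\widehat FN\big).\tag{5}$$

**Lemma 3.**

1. *$N\in\mathcal T$ if and only if $\varinjlim_s\operatorname{Hom}_{D(B)}(L_s,N[i])=0$ for all $z$ and $i$.*
2. *If $H^{s+i}(N)=0$, then $\operatorname{Hom}_{D(B)}(L_s,N[i])=0$.*

*Proof.* Put $I=\widehat G\widehat FN$. By graded injectivity, the restriction map $e_zI\to\operatorname{Hom}_B(L_s,I)$ is surjective. Its kernel consists of the elements killed by $B_{\ge s}$, which form the part $m<s$. By K-injectivity,
$$\operatorname{Hom}_{D(B)}(L_s,N[i])=H^i(\widehat W_s).$$
The direct limit of the $\widehat W_s$ is the right side of (5). This proves the first part.

For the second, decompose $\widehat W_s$ by $t=m+n$. Its $t$-th factor is the tensor product of $N$ with the truncation $m\ge s$ of $e_zK'_t$. That truncation has cohomology only in degree $-s$. So the factor has no cohomology in degree $i$, and Lemma 1 applies. ∎

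**Proof of B(3).** For each $i$, Lemma 3(2) shows that a cofinal set of terms in the direct limit of Lemma 3(1) vanishes. So $N\in\mathcal T$. By (4), both functors preserve the property of having cohomology bounded above. Now apply Theorem A. ∎

**Proof of B(1).** By (4), if $(m,n)\in\Sigma_{z,i}(GM)$, then $(m+m',n)\in\Sigma_{z,i}(M)$ for some $m'\ge0$. Similarly, if $(m,n)\in\Sigma_{z,i}(\widehat FN)$, then $(m,n+n')\in\Sigma_{z,i}(N)$ for some $n'\ge0$. So both functors preserve quadrant-finiteness. It remains to show that quadrant-finite objects lie in $\mathcal T$ or $\mathcal C$, respectively.

Let $N$ be quadrant-finite, and fix $z$ and $i$. Choose $s$ larger than all coordinates of points of $\Sigma_{z,i}(N)\cup\Sigma_{z,i+1}(N)$. Then
$$e_zC_m\otimes A_n\otimes H^{h+m}(N)=0\qquad(m\ge s,\ n\ge0,\ h=i,i+1).$$
Apart from $\pm d_N$, every term of the differential of $\widehat W_s$ raises $n$ by one. The product case of Lemma 1 gives $H^i(\widehat W_s)=0$. It also gives $H^{i+1}(e_zC_m\otimes\widehat FN)=0$ for each $m\ge s$. The sum case, indexed by $m$, then gives $H^{i+1}(W_s)=0$. So (5) has no cohomology in degree $i$. As $z$ and $i$ were arbitrary, $N\in\mathcal T$.

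Let $M$ be quadrant-finite, and choose $s$ in the same way. Consider the complexes
$$U_s=\bigoplus_{n\ge s}e_zA_n\otimes GM\ \subseteq\ \widehat U_s=\prod_{n\ge s}e_zA_n\otimes GM .$$
Their quotient is $e_z(\widehat FGM/FGM)$. We have
$$e_zA_n\otimes C_m\otimes H^{h+m}(M)=0\qquad(n\ge s,\ m\ge0,\ h=i,i+1).$$
Apart from $\pm d_M$, every term of the differential of $U_s$ lowers $m$ by one. The sum case of Lemma 1 gives $H^{i+1}(U_s)=0$. It also gives $H^i(e_zA_n\otimes GM)=0$ for each $n\ge s$. The product case, indexed by $n$, then gives $H^i(\widehat U_s)=0$. So $H^i(\widehat U_s/U_s)=0$, and $M\in\mathcal C$. ∎

**Proof of B(2).** By (4), $G$ spreads supports only in the direction $(-1,0)$, and $\widehat F$ only in the direction $(0,1)$. So the adjunction restricts to $D_\Omega$ for every region $\Omega$.

Suppose $\Omega$ contains no horizontal or vertical line. Then it meets each quadrant $\{a\ge a_0,\ b\le b_0\}$ in a finite set. Indeed, if $a$ were unbounded on the intersection, $\Omega$ would contain the line $b=b_0$. If $b$ were unbounded, it would contain the line $a=a_0$. The same holds for translates of $\Omega$.

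A point $(m,n)\in\Sigma_{z,i}(X)$ gives the point $(i+m,\ i+|z|-n)$ of $\operatorname{supp}X$. So all objects of $D_\Omega$ are quadrant-finite, and B(1) gives the equivalence.

For the converse, it suffices to find a nonzero object of $D_\Omega$ killed by one of the two adjoint functors. Take the quiver $\cdots\to-1\to0\to1\to\cdots$.

- Suppose $\Omega$ contains a vertical line. Take $A=kQ$, and let $M$ be the module with $k$ at each vertex and identity maps. Its support is a vertical line. Each $e_zGM$ is a two-term complex given by an isomorphism $e_{z-1}M\to e_zM$. So $GM=0$ in $D(B)$.
- Suppose $\Omega$ contains a horizontal line. Take $A=kQ/(V\otimes V)$, so that $A^!=kQ^{\rm op}$. Let $N$ be the $A^!$-module with $k$ at each vertex and identity maps. Its support is a horizontal line. Each $e_z\widehat FN$ is a two-term complex given by an isomorphism $e_zN\to e_{z-1}N$. So $\widehat FN=0$ in $D(A)$. ∎

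**Recovering the source's formulation.** Let $\Omega$ be a region with no horizontal or vertical line. Consider complexes whose *terms* are supported in a translate of $\Omega$. On these complexes, each product defining $\widehat F$ or $\widehat G$ has finitely many nonzero factors at each vertex and degree. So $F=\widehat F$ and $G=\widehat G$, and both preserve the condition.

By Lemma 2, $\mu:FG\to1$ and $\delta:1\to GF$ are natural quasi-isomorphisms within these categories of complexes. Hence $F$ and $G$ induce inverse equivalences of their localizations. The case $\Omega=\Omega_{p,q}$ is [BHL, Theorem 5.7].

## 5. Proof of Theorem C

### 5.1. The equivalences

**(a)⇒(b).** The module $GM$ is locally nilpotent.

**(b)⇔(c).** If $GM\in\mathcal T$, then $M^\wedge=\widehat FGM\in\mathcal C$. Conversely, if $\widehat FGM\in\mathcal C$, then $G\widehat FGM\in\mathcal T$. By the triangle identity, $GM$ is a direct summand of this object.

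**(b)⇒(d).** Under (b), $\mathcal T$ is the essential image of $G$, and $G$ preserves direct sums.

**(d)⇒(f).** Fix $z$ and $m$. The modules $L_m$ and $Be_x$ have at most countable dimension. So the usual construction of a semifree resolution $P\to L_m$, by successively adjoining generators, needs only countably many generators. Each generator lies in a dg submodule generated by finitely many of them. Thus $P$ is the union of a chain $P_0\subseteq P_1\subseteq\cdots$ of finitely generated semifree dg submodules, and these are perfect.

Put $Y_r=P/P_r$. Since $B$ lies in nonnegative degrees, the part $Y_r^{>r}$ of degree greater than $r$ is a dg submodule. The quotient $N_r=Y_r/Y_r^{>r}$ is bounded above, so it lies in $\mathcal T$ by B(3).

Every element of $P$ lies in almost all $P_r$. The projections therefore define a chain map
$$P\longrightarrow\bigoplus_rN_r .$$
By (d), its target lies in $\mathcal T$. By Lemma 3(1), its composite with $L_s\to L_m\cong P$ vanishes in $D(B)$ for some $s\ge m$.

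Project to the summand with $r=s$. We find that the composite $L_s\to P\to Y_s$ factors through $Y_s^{>s}$. But $H^s(Y_s^{>s})=0$, so this composite is zero by Lemma 3(2). The triangle $P_s\to P\to Y_s\to P_s[1]$ now shows that $L_s\to P$ factors through the perfect object $P_s$.

**(f)⇒(a).** Let $N$ be locally nilpotent. For homogeneous $u\in e_xN$, the dg submodule $Bu+B\,du$ is finite-dimensional. So $N$ is the directed union of its finite-dimensional dg submodules. If $X$ is perfect, $\operatorname{Hom}_{D(B)}(X,-)$ commutes with directed unions: this is clear for $X=Be_x[i]$, and it passes to cones and summands.

Take $g:L_m\to N[i]$. By (f), its restriction to some $L_s$ factors through a perfect object. It therefore factors through $N'[i]$ for some finite-dimensional dg submodule $N'$. Since $N'\in\mathcal T$ by B(3), a further restriction of $g$ vanishes. Lemma 3(1) gives $N\in\mathcal T$.

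**(a)⇔(e).** Let $X$ be locally nilpotent and $I$ K-injective. Then $\operatorname{Hom}_B(X,\Gamma I)=\operatorname{Hom}_B(X,I)$. So $\Gamma I$ is K-injective among locally nilpotent modules, and $R\Gamma$ is right adjoint to $D(\operatorname{Nil}B)\to D(B)$.

The unit at $X$ is $X\to\Gamma I_X$, where $I_X$ is a K-injective resolution of $X$. It is invertible exactly when $\Gamma I_X\to I_X$ is a quasi-isomorphism, that is, when $X\in\mathcal T$. A left adjoint is fully faithful exactly when its unit is invertible. ∎

### 5.2. Monomial algebras

Suppose $R$ is spanned by paths. Then $B$ also has quadratic monomial relations. Let $X_s$ be the free dg module with zero differential and one generator $[w]$ for each nonzero path $w\in B_se_z$. The generator $[w]$ has degree $s$ and sits at the endpoint of $w$. There are finitely many such paths, so $X_s$ is perfect.

Map $X_s$ to $L_s$ by $[w]\mapsto w$. The inclusion $L_{s+1}\to L_s$ lifts to $X_s$ by sending a nonzero path $vw$ to $v[w]$. This lift is $B$-linear: since $v$ has positive length and the relations are quadratic monomials, an arrow kills $vw$ exactly when it kills $v$. Thus (f) holds.

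Now suppose $H^*(N)$ is locally nilpotent, and take $g:L_m\to N[i]$. Since $L_m$ is finitely generated, $H^*(g)$ vanishes on some $L_s$. A morphism out of $X_s$ is determined by its effect on cohomology. So $g$ vanishes after composition with $X_s\to L_s\to L_m$, and hence vanishes on $L_{s+1}$. Lemma 3(1) gives $N\in\mathcal T$. Conversely, objects of $\mathcal T$ always have locally nilpotent cohomology. ∎

### 5.3. A Koszul algebra for which the conditions fail

Let $B$ have vertices $z$ and $o$, an arrow $\gamma:z\to o$, and loops $\sigma,\tau$ at $o$, with relations
$$\sigma\tau=\tau\sigma,\qquad\sigma^2=0,\qquad\sigma\gamma=0 .$$
Put $E=Be_o=k[\tau,\sigma]/(\sigma^2)$. Then $Be_z=ke_z\oplus k[\tau]\gamma$.

The simple module at $o$ has a linear resolution, obtained by tensoring the standard resolutions over $k[\tau]$ and $k[\sigma]/(\sigma^2)$. The simple module at $z$ has the linear resolution
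$$\cdots\xrightarrow{\sigma}E\xrightarrow{\sigma}E\xrightarrow{\gamma}Be_z .$$
So the algebra underlying $B$ is Koszul. Its quadratic dual $A$ is then Koszul with $A^!=B$.

For $s\ge1$, the dg module $L_s=k[\tau]\tau^{s-1}\gamma$ has the semifree resolution
$$P^{(s)}=\bigoplus_{n\ge0}Ew_n^{(s)},\qquad \deg w_n^{(s)}=s,\qquad dw_n^{(s)}=\sigma w_{n-1}^{(s)} .$$
Here $w_{-1}^{(s)}=0$. The augmentation sends $w_0^{(s)}$ to $\tau^{s-1}\gamma$ and the other generators to zero. The inclusion $L_s\to L_1$ lifts to the chain map
$$w_n^{(s)}\longmapsto(-1)^{n(s-1)}\tau^{s-1}w_n^{(1)} .$$

Let $B\to k[\tau]$ be the quotient map killing $e_z$, $\gamma$ and $\sigma$. Consider the functor
$$\Phi(X)=H^*\big(k[\tau]\otimes_B^{L}X\big),$$
with values in graded $k[\tau]$-modules. Since $k[\tau]$ is noetherian, $\Phi$ sends perfect objects to finitely generated modules.

On the other hand, $\Phi(L_s)=\bigoplus_{n\ge0}k[\tau]w_n^{(s)}$ has infinite rank. The displayed lift shows that $\Phi(L_s)\to\Phi(L_1)$ is injective, so this map cannot factor through a finitely generated module. Hence (f) fails for $m=1$.

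Finally, consider the gradable covering $\widetilde A$, with dual dg algebra $\widetilde B$. Taking the direct sum over the vertices above each vertex defines a triangle functor $D(\widetilde B)\to D(B)$. It sends $\widetilde Be_{(x,j)}$ to $Be_x$, compatibly with the filtrations by path length. In particular it preserves perfect objects. A factorization as in (f) for $\widetilde B$ would therefore give one for $B$. So the conditions also fail in the gradable setting of the source. ∎

## References

- **[BGS]** A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996).
- **[BHL]** A. Bouhada, M. Huang, S. Liu, *Koszul duality for non-graded derived categories*, arXiv (2019).
- **[BHLL]** A. Bouhada, M. Huang, Z. Lin, S. Liu, *A representation theoretic perspective of Koszul theory*, arXiv (2024).
- **[DG]** W. Dwyer, J. Greenlees, *Complete modules and torsion modules*, Amer. J. Math. 124 (2002).
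- **[F]** G. Fløystad, *Koszul duality and equivalences of categories*, Trans. Amer. Math. Soc. 358 (2006).
- **[H]** G. Heuts, *Koszul duality and a conjecture of Francis–Gaitsgory*, arXiv (2024).
- **[HL]** J. Holstein, A. Lazarev, *Categorical Koszul duality*, Adv. Math. 409 (2022).
- **[K]** B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. 27 (1994).
- **[L]** K. Lefèvre-Hasegawa, *Sur les $A_\infty$-catégories*, thesis (2003); B. Keller, *Koszul duality and coderived categories (after K. Lefèvre)* (2003).
- **[MOS]** V. Mazorchuk, S. Ovsienko, C. Stroppel, *Quadratic duals, Koszul dual functors, and applications*, Trans. Amer. Math. Soc. 361 (2009).
- **[P1]** L. Positselski, *Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence*, Mem. Amer. Math. Soc. 212 (2011).
- **[P2]** L. Positselski, *Homological full-and-faithfulness of comodule inclusion and contramodule forgetful functors*, arXiv (2023).
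- **[PSY]** M. Porta, L. Shaul, A. Yekutieli, *On the homology of completion and torsion*, Algebr. Represent. Theory 17 (2014).
- **[VY]** R. Vyas, A. Yekutieli, *Weak proregularity, weak stability, and the noncommutative MGM equivalence*, J. Algebra 513 (2018).
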